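\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\k{\mathbf{k}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\m{\mathbf{m}}
\def\n{\mathbf{n}}
\def\be{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The squared antipode in arbitrary weak Hopf algebras]{Eigenvalues of the squared antipode in arbitrary finite dimensional weak Hopf algebras}
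\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the characteristic polynomial of the squared antipode $S^2$ of any finite dimensional weak Hopf algebra over an algebraically closed field. This removes all the hypotheses from a theorem of Etingof, who treated semisimple biconnected weak Hopf algebras with commutative base in characteristic zero. The answer involves the Grothendieck group data of a finite pivotal cover and one vector of parameters, and we show that every vector with nonzero coordinates occurs. For the weak Hopf algebras of a fusion category in characteristic $p>2$ we prove that $S^2$ is diagonalizable. For a class of fusion categories which includes categories of global dimension zero, we show that the spectrum is the reduction modulo $p$ of a totally real spectrum computed from Grothendieck groups.
\end{abstract}

\maketitle

\section{Introduction}

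Let $H$ be a finite dimensional weak Hopf algebra over an algebraically closed field $\k$ of characteristic $p\ge 0$, and let $\chi$ be the characteristic polynomial of its squared antipode $S^2$. The basic case is that of a biconnected $H$ with commutative base. Such an $H$ is the same thing as a finite tensor category $\C=\Rep H$ together with an indecomposable semisimple module category $\M$. We denote the simple objects of $\M$ by $M_i$, $i\in I$.

Nikshych \cite{N2} computed $\chi$ for pseudounitary $\C$. Building on Schaumann's module traces \cite{Sch}, Etingof computed it for all fusion categories in characteristic zero (\cite{E}, Theorem 3.6). The eigenvalues then have the form $\pm m_jm_l/m_im_k$, and their multiplicities are read off from the pivotalizations of $\C$ and $\M$. The pivotalization cannot be dispensed with, since Lin and Zheng \cite{LZ} have found a fusion category with no pivotal structure. For non-semisimple $\C$, or for $p>0$, the formula of \cite{E} needs a pivotal structure matched to $\M$. This excludes, for example, every non-semisimple Hopf algebra in characteristic zero.

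Our main result, Theorem \ref{main}, gives $\chi$ with no assumption on $H$ or $p$. In the basic case it reads
\begin{equation}\label{intro}
\chi(z)=\prod_{i,j,k,l\in I}\ \prod_{\zeta^d=1}\Bigl(z-\zeta\,\frac{m_jm_l}{m_im_k}\Bigr)^{n_{ijkl}(\zeta)},
\end{equation}
where
\begin{equation}\label{mult}
n_{ijkl}(\zeta)=\frac1d\sum_{q,r\in J}\ \sum_{\eta^d=1}N_{qi}^j(\zeta\eta)\,C_{qr}\,N_{rl}^k(\eta).
\end{equation}
Here $J$ labels the simple objects of a pivotal $\Z/d$-equivariantization $\widetilde\C$ of $\C$, and $(C_{qr})$ is the Cartan matrix of $\widetilde\C$. The numbers $N_{ri}^j(\zeta)$ are the structure constants of the Grothendieck group of a $\widetilde\C$-module category $\widetilde\M$, and $\m=(m_i)$ is an eigenvector for the dimension character. The two formulas of \cite{E} are the case $d=1$ and the semisimple case with $d=2$.

It remains to ask what can be said about $\m$. The dynamical quantum groups studied in \cite{E} show that $\m$ can vary continuously. We prove that in general it is subject to no restriction at all. For each $n$ there are a category $\C$ and a $\Z_+$-module of rank $n$ for which every $\m\in(\mathbb C^\times)^n$ occurs (Theorem \ref{universal}). The same construction gives complex weak Hopf algebras of dimension $32$ whose antipodes have arbitrarily large finite order. So Radford's bound on the order of the antipode has no analog for weak Hopf algebras, even when this order is finite.

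For a fusion category in characteristic zero, on the other hand, $\m$ is the unique eigenvector for the dimension character. This fails in characteristic $p$ (Example \ref{dihedral}), and the lifting theorems of \cite{EG,ENO1} do not apply when the global dimension vanishes. We prove that $S^2$ is nevertheless diagonalizable for $p\ne2$, and that for $p=2$ it is diagonalizable exactly when $\C$ is pivotal (Theorem \ref{diag}). We then show that a condition on a \emph{single} module category implies that Etingof's formula holds for \emph{all} module categories, with $\m$ the reduction of a unique totally real eigenvector (Theorem \ref{modp}). This applies to the representation categories of semisimple Hopf algebras with $S^4=\id$, and to the Verlinde categories of adjoint groups. We do not know whether the condition can be dropped. For $\M=\mathrm{Vec}$, dropping it would prove $S^4=\id$ for all semisimple Hopf algebras, which is a weak form of Kaplansky's fifth conjecture.

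Several of our tools come from earlier work. That $S^2$ has finite order modulo trivial automorphisms is due to Nikshych \cite{N1} for Frobenius $H$; see also \cite{V}. Adjoining a grouplike element which implements $S^2$ is an idea of Sommerh\"auser \cite{So}. Its categorical form is Shimizu's pivotal cover \cite{Sh}, which Negron and Ng \cite{NN} related to powers of the antipode. The trace used in Section 4 is a version of the modified trace of \cite{GKP,BBG}.

Section 2 constructs the pivotal cover, and Section 3 proves the general formula. Section 4 deals with fusion categories in positive characteristic. Section 5 contains the examples with arbitrary $\m$.

\section{Pivotal covers}

\subsection{Grouplike elements}

We refer to \cite{BNS,N1} for weak Hopf algebras and to \cite{EGNO} for tensor categories. The bases $H_s$ and $H_t=S(H_s)$ are commuting semisimple subalgebras of $H$. The restriction of $S^2$ to $H_s$ is inner, since up to inversion it is the Nakayama automorphism of the counit.

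An invertible element $h\in H$ is \emph{grouplike} if
$$
\Delta(h)=(h\otimes h)\Delta(1)=\Delta(1)(h\otimes h).
$$
Then $\Ad h$ is a weak Hopf algebra automorphism. The grouplike elements of $H_sH_t$ are called \emph{trivial}. They are the elements
$$
g_y:=yS(y)^{-1},\qquad y\in H_s^\times,\quad S^2(y)=y
$$
(\cite{N1}, Proposition 4.5).

Every grouplike element $h$ has a trivial positive power (\cite{N1}, Corollary 4.12). The argument works for any $H$ and $p$. Indeed, $H_sH_t$ is the coefficient coalgebra of the unit comodule, so it is cosemisimple. Hence the $h^nH_sH_t$ are subcoalgebras of the coradical of $H$, and there are only finitely many of those.

\subsection{The weak Hopf algebra of a module category}\label{dict}

Let $M_i$, $i\in I$, be the simple $H_s$-modules. An $H$-module $X$ is an $H_s$-bimodule via $a\cdot v\cdot b=aS(b)v$, so we may write
\begin{equation}\label{decomp}
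X=\bigoplus_{i,j\in I}X_{ij}\otimes\Hom_\k(M_i,M_j).
\end{equation}
Put $y_i:=y|_{M_i}$. Then $g_y$ acts on the second factor by $f\mapsto y_jfy_i^{-1}$.

For the rest of this subsection, let $H$ be the weak Hopf algebra of a pair $(\C,\M)$ as in the introduction. Then $X_{ij}=\Hom_\M(M_i,X\otimes M_j)$, and
$$
(X\otimes Y)_{ik}=\bigoplus_jX_{ij}\otimes Y_{jk},\qquad (X^*)_{ji}=(X_{ij})^*.
$$
The $y_i$ are scalars, which we denote by $m_i$. The matrix $N_X:=(\dim X_{ij})$ gives the action of $X$ on $\Gr(\M)$, and $N_{X^*}=N_X^T$.

A pivotal structure $a$ on $\C$ is given by a grouplike element $G$ with $S^2=\Ad G$. This element preserves each $X_{ij}$. For $V\in\M$ and $f\in\End(X\otimes V)$, define the partial trace $\Tr_X(f)$ as the composition
$$
V\to X^*\otimes X^{**}\otimes V\xrightarrow{1\otimes (f\circ(a_X^{-1}\otimes1))}X^*\otimes X\otimes V\to V.
$$
Writing the evaluation and coevaluation maps in components, we get
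\begin{equation}\label{traces}
\dim(X)=\sum_j\Tr(G|_{X_{ij}}),\qquad \Tr_X(f)=\sum_i\Tr(G^{-1}f|_{X_{ij}}).
\end{equation}
The first formula holds for every $i$, and the second for $V=M_j$.

Following \cite{Sch}, the trace $\tau_\M(f)=\sum_im_i\Tr(f|_{\Hom(M_i,V)})$, $f\in\End V$, is called a \emph{module trace} if $\tau_\M\circ\Tr_X=\tau_\M$ for all $X$. By \eqref{traces}, this means that $m_iG=m_j$ on every $X_{ij}$. So a nonzero module trace has all $m_i\ne0$, is unique up to a scalar, and satisfies $N_X\m=\dim(X)\m$. When we say that $\M$ has a module trace $\m$, we mean a nonzero one.

\subsection{The finite part of $S^2$}

Let $H$ be arbitrary again.

\begin{definition}
Let $d\ge1$, and let $y\in H_s^\times$ satisfy $S^2(y)=y$. The pair $(d,y)$ is \emph{admissible} if the automorphism $\sigma:=S^2\circ\Ad g_y^{-1}$ is the identity on $H_sH_t$ and $\sigma^d=\id$.
\end{definition}

\begin{proposition}\label{adm}
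Every finite dimensional weak Hopf algebra has an admissible pair.
\end{proposition}

\begin{proof}
The category $\Rep H$ is a finite multitensor category. By the categorical Radford theorem, there are an invertible object $D$ and an isomorphism of tensor functors $X^{****}\cong D\otimes X\otimes D^{-1}$ (\cite{ENO2}; for a non-simple unit object see \cite{DSS1}, Section 3.3, or \cite{FSS}, Section 4). There are finitely many invertible objects, so $D$ has a finite order $b$. Hence the $4b$-th dual is isomorphic to the identity as a tensor functor.

The double dual is the twist by $S^2$. So this isomorphism is given by an invertible $h\in H$ with $S^{4b}=\Ad h$ and $\Delta(h)=(h\otimes h)\Delta(1)$. Since $S^{4b}\otimes S^{4b}$ fixes $\Delta(1)$, the element $h$ is grouplike. Passing to a trivial power of $h$, we find $d\ge 1$ and $w\in H_s^\times$ with $S^{2d}=\Ad g_w$.

Choose $u\in H_s^\times$ with $S^2=\Ad u$ on $H_s$. Then $\Ad w=\Ad u^d$ on $H_s$. The center of $H_s$ is a product of copies of $\k$, so $w=c^du^d$ for some central $c\in H_s^\times$. Put $y=cu$. Then $S^2(y)=y$ and $g_y^d=g_w$. Thus $\Ad g_y$ commutes with $S^2$, and $\sigma^d=\id$. Finally, $\sigma$ is the identity on $H_s$ and commutes with $S$, so it is the identity on $H_t$.
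\end{proof}

\begin{remark}\label{unique}
Let $H$ be the weak Hopf algebra of $(\C,\M)$. By \cite{E}, Example 2.13, one can take for $d$ twice the least common multiple of the orders of the distinguished invertible objects of $\C$ and $\C_\M^*$.

The ratios $m_j/m_i$ do not depend on the admissible pair, up to roots of unity. Indeed, let $(d,\m)$ and $(d',\m')$ be admissible, and put $c_i=(m_i/m_i')^{dd'}$. Then $g_c$ is central. So for a simple $X$, the ratio $c_j/c_i$ is the same for all $i,j$ with $X_{ij}\ne0$. Multiplication by this ratio preserves the finite set $\{c_i\}$, so it is a root of unity.
\end{remark}

Fix an admissible pair, and let $\widetilde H=H\rtimes_\sigma\Z/d$. This weak Hopf algebra is obtained by adjoining to $H$ a grouplike element $s$ with
$$
s^d=1,\qquad sxs^{-1}=\sigma(x),\quad x\in H.
$$
It has the same bases as $H$, and $s$ commutes with them. The element $G=sg_y$ defines a pivotal structure on $\widetilde\C:=\Rep\widetilde H$.

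\begin{definition}
We call $\widetilde\C$ and its module category
$$
\widetilde\M:=(H_s\text{-mod})\boxtimes\Rep\Z/d
$$
the \emph{pivotal covers} defined by $(d,y)$.
\end{definition}

Note that $d$ may be divisible by $p$, in which case $\widetilde\M$ is not semisimple.

\section{Eigenvalues of $S^2$}

\subsection{The general formula}

Let $X_r$, $r\in J$, be the simple objects of $\widetilde\C$. Let $P_r$ be their projective covers, and $C_{qr}=\dim\Hom(P_q,P_r)$. The element $s$ acts on the spaces $(X_r)_{ij}$ of \eqref{decomp}. Let $N_{ri}^j(\zeta)$ be the algebraic multiplicity of its eigenvalue $\zeta$. These numbers are the structure constants of the $\Gr(\widetilde\C)$-module $\Gr(\widetilde\M)$. Put
$$
\Lambda_{ijkl}:=y_i^{-1}\otimes y_j\otimes y_k^{-1}\otimes y_l.
$$

\begin{theorem}\label{main}
Let $H$ be any finite dimensional weak Hopf algebra over $\k$, and let $(d,y)$ be an admissible pair. Then the numbers $n_{ijkl}(\zeta)$ defined by \eqref{mult} are nonnegative integers, and
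$$
\chi(z)=\prod_{i,j,k,l\in I}\ \prod_{\zeta^d=1}\det(z-\zeta\Lambda_{ijkl})^{n_{ijkl}(\zeta)}.
$$
Here $\zeta$ and $\eta$ run over the distinct $d$-th roots of unity in $\k$. In particular, if the base is commutative, then $\chi$ is given by \eqref{intro}.
\end{theorem}

\begin{proof}
Decompose $H$ under left and right multiplication by $H_sH_t$:
$$
H=\bigoplus_{i,j,k,l}V_{ijkl}\otimes\Hom_\k(M_i,M_j)\otimes\Hom_\k(M_l,M_k)^*.
$$
The automorphism $\sigma$ commutes with these multiplications, so it acts on the first factor. The automorphism $\Ad g_y$ acts on the other two factors, with the same characteristic polynomial as $\Lambda_{ijkl}$. Since $S^2=\sigma\circ\Ad g_y$, it suffices to show that $\zeta$ has multiplicity $n_{ijkl}(\zeta)$ as an eigenvalue of $\sigma$ on $V_{ijkl}$.

Define $\widetilde V_{ijkl}$ in the same way for $\widetilde H=\bigoplus_{t=0}^{d-1}Hs^t$. Since $s$ commutes with the bases, the pair $(\widetilde V_{ijkl},\Ad s)$ is the direct sum of $d$ copies of $(V_{ijkl},\sigma)$.

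On the other hand, consider a composition series of $\widetilde H$ as a bimodule over itself. The simple bimodule $\Hom_\k(X_r,X_q)$ occurs in it $C_{qr}$ times. The series is stable under $\Ad s$, and passing to the $(i,j,k,l)$-multiplicity space is exact. Each copy of $\Hom_\k(X_r,X_q)$ contributes the subquotient $(X_q)_{ij}\otimes((X_r)_{lk})^*$ of $\widetilde V_{ijkl}$. On this subquotient, the eigenvalue $\zeta$ of $\Ad s$ has multiplicity
$$
\sum_\eta N_{qi}^j(\zeta\eta)N_{rl}^k(\eta).
$$
Summing over the composition factors and dividing by $d$ gives \eqref{mult}.
\end{proof}

\begin{example}
Let $H$ be the weak Hopf algebra of $(\C,\M)$.

1. If $\C$ has a pivotal structure matched to $\M$, we can take $d=1$. This gives \cite{E}, Proposition 3.1.

2. If $\C$ is a fusion category and $p=0$, we can take $d=2$, with $m_i^2$ the M\"uger squared norms. Then $\widetilde\C$ is the pivotalization, and $C_{qr}=\delta_{qr}$. Each simple object of $\C$ has two lifts, which differ by the sign of $s$ and contribute equally to \eqref{mult}. This gives \cite{E}, Theorem 3.6.\footnote{Our matrices $N_X$ are the transposes of those in \cite{E}. We place the indices $k,l$ as in Proposition 3.1 of \cite{E}. They are interchanged in the definition of $\lambda_{ijkl}$ preceding Theorem 3.6 there.}
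\end{example}

\subsection{The vector $\m$}

The algebraicity criterion of \cite{E} also extends to categories without a matched pivotal structure.

\begin{proposition}\label{eigenvec}
Let $H$ be the weak Hopf algebra of $(\C,\M)$. Then
$$
\sum_{j\in I}\sum_{\zeta^d=1}\zeta N_{ri}^j(\zeta)\,m_j=\dim(X_r)\,m_i,\qquad r\in J,\ i\in I.
$$
If the solutions of this linear system form a space of dimension $\mu$, then the eigenvalues of $S^2$ generate a field of transcendence degree at most $\mu-1$ over the prime field.
\end{proposition}

\begin{proof}
The equations are the first formula of \eqref{traces} for $G=sg_y$. They exhibit $\dim(X_r)$ as an eigenvalue of a matrix with algebraic entries. So the space of solutions is defined over the algebraic closure of the prime field. By \eqref{intro}, the eigenvalues depend only on the line spanned by $\m$ and on roots of unity.
\end{proof}

\begin{remark}
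Even for complex fusion categories, $\chi$ is not determined by the Grothendieck groups and the global dimension alone. The statement to this effect in the introduction of \cite{E} should be read with the signs of the dimensions included in the data.

Indeed, let $\cF_\pm$ be the Fibonacci categories whose nontrivial simple object has dimension $(1\pm\sqrt5)/2$. Let $\C=\cF_+^{\boxtimes2}\boxtimes\cF_-^{\boxtimes2}$ act on $\M=\cF_+\boxtimes\cF_-^{\boxtimes2}$ by tensor products. Then $\dim(\C)=25$. With $u_\pm=1\pm2\sqrt5$, we find
$$
\Tr(S^6)=\bigl(4+2u_+^2+(2+u_+)^2\bigr)(4+u_-^2)^2=32875-900\sqrt5.
$$
So the Galois conjugate pair has the same Grothendieck groups and global dimension, but a different $\chi$.
\end{remark}

\section{Fusion categories in positive characteristic}

In this section $p>0$, $\C$ is a fusion category, and $H$ is the weak Hopf algebra of $(\C,\M)$. All module categories are semisimple and indecomposable. We do not assume that $\dim(\C)\ne0$ or that $\C_\M^*$ is semisimple.

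\subsection{Diagonalizability}

The proof of the next lemma adapts a Frobenius--Perron argument of Etingof and Ostrik \cite{EO}.

\begin{lemma}\label{ss}
Every grouplike element of $H$ which commutes with the bases is semisimple.
\end{lemma}

\begin{proof}
The unipotent part of such an element is again grouplike and commutes with the bases. If it is not $1$, it has a power $u$ of order $p$. Then each $X_{ij}$ is a representation of $\Z/p=\langle u\rangle$.

Let $B(X)_{ij}$ be the total dimension of the non-free indecomposable summands of $X_{ij}$. The matrix $B(X)$ is additive in $X$, and entrywise
$$
0\le B(X)\le N_X,\qquad B(X\otimes Y)\le B(X)B(Y).
$$
Let $R=\sum_X\FPdim(X)X$, summed over the simple objects, and let $\kappa=\FPdim(\C)$. Then $R^2=\kappa R$, so $B(R)^2\ge\kappa B(R)$. Also $B(R)\ne0$, because $u$ acts trivially on the unit object. So $B(R)$ has spectral radius at least $\kappa$. The matrix $N_R$ is strictly positive and has spectral radius $\kappa$. By the Frobenius--Perron theorem, $B(R)=N_R$. Thus no $X_{ij}$ has a free summand.

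But $u\ne1$ on some $X_{ij}$. Then $(X\otimes X^*)_{ii}$ contains $\End_\k(X_{ij})$, and hence a Jordan block $T$ of size $2$. So $((X\otimes X^*)^{\otimes(p-1)})_{ii}$ contains $T^{\otimes(p-1)}$, on which $(u-1)^{p-1}\ne0$. It therefore has a free summand, a contradiction.
\end{proof}

\begin{theorem}\label{diag}
The operator $S^4$ is diagonalizable. If $p\ne2$, so is $S^2$. If $p=2$, then $S^2$ is diagonalizable if and only if $\C$ is pivotal.
\end{theorem}

\begin{proof}
The distinguished invertible object of a fusion category is trivial. So $S^4=\Ad h$ with $h$ grouplike, as in the proof of Proposition \ref{adm}. The element $h$ commutes with the bases, so $S^4$ is diagonalizable by Lemma \ref{ss}. For $p\ne2$ this implies that $S^2$ is diagonalizable. If $\C$ is pivotal, we apply the lemma to $G$ instead.

Conversely, let $p=2$ and let $S^2$ be diagonalizable. Then $\sigma$ is diagonalizable, so its order is an odd number $2b+1$. Hence
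$$
S^2=S^{2(2b+1)}S^{-4b}=\Ad(g_y^{2b+1}h^{-b}),
$$
and $\C$ is pivotal.
\end{proof}

In characteristic $p$ the equations of Proposition \ref{eigenvec} no longer determine $\m$.

\begin{example}\label{dihedral}
Let $p$ be odd, let $\C=\Rep(\mu_p\rtimes\Z/2)$ with $\Z/2$ acting by inversion, and let $\M=\Rep\mu_p$. Then $I=\mathbb F_p$, and the two-dimensional simple objects act by $M_j\mapsto M_{j+a}\oplus M_{j-a}$. For every $\lambda\in\k\setminus\mathbb F_p$, the vector $(\lambda+j)_j$ has nonzero coordinates and is an eigenvector for the dimension character. The module trace, however, is $m_j=1$.
\end{example}

\subsection{Module traces and module functors}

Let $\cP$ be a spherical fusion category. Let $\M,\N$ be $\cP$-module categories with module traces $\m,\n$. Denote the simple objects of $\N$ by $U_a$. A module functor $Z:\N\to\M$ has components $Z_{ia}=\Hom(M_i,Z(U_a))$. The integer matrix $[Z]=(\dim Z_{ia})$ commutes with the action of $\Gr(\cP)$.

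Put $R_\M:=\Gr(\Fun_\cP(\N,\M))$. Composition of module functors is exact, so $R_\N$ is a ring and $R_\M$ is a right $R_\N$-module. We extend $Z\mapsto[Z]$ linearly.

\begin{proposition}\label{omega}
There are elements $\Omega_\M\in R_\M\otimes\k$ such that

(i) $[\Omega_\M]=\m\n^T$;

(ii) $Y\Omega_\N\in\k\,\Omega_\M$ for every $Y\in R_\M\otimes\k$.
\end{proposition}

\begin{proof}
Write $X^\M_{ij}$ and $X^\N_{ab}$ for the components of $X\in\cP$ with respect to the two module categories. Let
$$
\cA=\bigoplus_{X\text{ simple}}\ \bigoplus_{i,j,a,b}X^\M_{ij}\otimes(X^\N_{ab})^*.
$$
A tensor $v\otimes\phi$ of this kind defines an element of $\cA$ for any $X$, by decomposing $X$ into simple objects. The formula
$$
(v\otimes\phi)(v'\otimes\phi')=(v\otimes v')\otimes(\phi\otimes\phi')
$$
makes $\cA$ a finite dimensional algebra. Its component at $X=\be$ is spanned by orthogonal idempotents $e_{ia}$.

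An $\cA$-module is a collection of spaces $Z_{ia}$ with natural, unital and multiplicative maps
$$
\bigoplus_jX^\M_{ij}\otimes Z_{jb}\to\bigoplus_aZ_{ia}\otimes X^\N_{ab}.
$$
Such maps are invertible because $\cP$ is rigid (\cite{DSS2}, Lemma 2.10). So $\cA\text{-mod}=\Fun_\cP(\N,\M)$.

Define $t:\cA\to\k$ by $t(e_{ia})=m_in_a$, and by $t=0$ on the components with $X\ne\be$. We claim that $t(xx')=t(x'x)$. It suffices to check this for $X$ simple and
$$
x=v\otimes\phi\in X^\M_{ij}\otimes(X^\N_{ab})^*,\qquad x'=v'\otimes\phi'\in(X^*)^\M_{ji}\otimes((X^*)^\N_{ba})^*,
$$
since both sides vanish on all other pairs of components. The projections of $X\otimes X^*$ and $X^*\otimes X$ onto their unit summands are
$$
\frac{\mathrm{coev}_X\circ\mathrm{ev}_{X^*}\circ(a_X\otimes1)}{\dim(X)},\qquad
\frac{(1\otimes a_X^{-1})\circ\mathrm{coev}_{X^*}\circ\mathrm{ev}_X}{\dim(X^*)}.
$$
The pivotal structure acts on $X^\M_{ij}$ by $m_j/m_i$, and on $X^\N_{ab}$ by $n_b/n_a$. Therefore
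$$
t(xx')=m_in_a\frac{m_j}{m_i}\,\frac{\langle v,v'\rangle\langle\phi,\phi'\rangle}{\dim(X)},\qquad
t(x'x)=m_jn_b\frac{n_a}{n_b}\,\frac{\langle v,v'\rangle\langle\phi,\phi'\rangle}{\dim(X^*)}.
$$
These are equal because $\cP$ is spherical.

Thus $t$ induces a trace on endomorphisms of projective $\cA$-modules. Write $t(P)$ for its value on $\id_P$. Define
$$
\Omega_\M:=\sum_{Z\text{ simple}}t(P_Z)\,Z,
$$
where $P_Z$ is the projective cover of $Z$. In terms of the perfect pairing $\langle P,Z\rangle=\dim\Hom(P,Z)$, this element is characterized by $\langle P,\Omega_\M\rangle=t(P)$. Taking $P=\cA e_{ia}$ gives (i).

To prove (ii), let $Y:\N\to\M$ be a module functor and let $Y'$ be its left adjoint. Module functors commute with partial traces. So $\tau_\N\circ Y'$ is a module trace on $\M$, possibly zero, and it equals $c\,\tau_\M$ for some $c\in\k$.

Every projective $\cA$-module is a summand of a sum of functors
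$$
P_{V,a}=\underline{\Hom}(U_a,-)\otimes V,\qquad V\in\M,
$$
since $P_{M_i,a}=\cA e_{ia}$. An endomorphism of $P_{V,a}$ is a morphism $f:V\to\underline{\Hom}(U_a,U_a)\otimes V$. Its trace is $n_a\tau_\M(f_\be)$, where $f_\be$ is the component of $f$ at the unit summand. We have $Y'\circ P_{V,a}=P_{Y'(V),a}$, and composing with $Y'$ replaces $f$ by $Y'(f)$. Hence $t(Y'\circ P)=c\,t(P)$ for all projective $P$, and
$$
\langle P,Y\Omega_\N\rangle=\langle Y'\circ P,\Omega_\N\rangle=c\,t(P).
$$
This means that $Y\Omega_\N=c\,\Omega_\M$.
\end{proof}

\subsection{Lifting the module trace to characteristic zero}

We will assume that $\cP$ has a module category $\N$, with a module trace $\n$, satisfying one of the following conditions.

\smallskip
(a) $\sum_an_a^2\ne0$.

(b) The image of $\Gr(\cP)$ in $\End\Gr(\N)$ is the ring of integers of a number field.
\smallskip

Although the categories themselves need not lift, the module traces do.

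\begin{proposition}\label{lift}
Assume (a) or (b). Then there are a totally real number field $L$, a character $\delta:\Gr(\cP)\to\cO_L$, and a homomorphism $\cO_L\to\k$ with the following property. For every $\cP$-module category $\M$ with a module trace $\m$, the $\delta$-eigenspace of $\Gr(\M)\otimes L$ is a line $L\widehat\m$, and $m_j/m_i$ is the reduction of $\widehat m_j/\widehat m_i$. In case (b) one can take $\delta=\FPdim$.
\end{proposition}

\begin{proof}
Assume (a), and put $c=\n^T\n$. By Proposition \ref{omega}(ii), $\Omega_\N^2$ is a multiple of $\Omega_\N$. By part (i), the multiple is $c$. So $e=\Omega_\N/c$ is an idempotent. Let $W$ be the ring of Witt vectors of $\k$. Since $W$ is complete, $e$ lifts to an idempotent $\widehat e\in R_\N\otimes W$.

The matrix $[\widehat e]$ is an idempotent of rank one which commutes with $\Gr(\cP)$. Its image is spanned by a lift $\widehat\n$ of $\n$. So $N_X\widehat\n=\delta(X)\widehat\n$ for a character $\delta$ with values in $W$. These values are algebraic integers. Let $L\subset W[1/p]$ be the field they generate, and map $\cO_L$ to $\k$ through $W$.

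Since $\widehat\n^T\widehat\n\ne0$ and $N_{X^*}=N_X^T$, we have $\delta(X^*)=\delta(X)$. The identity $N_{X^*}=N_X^T$ also gives $\delta(X^*)=\overline{\delta(X)}$ in every complex embedding of $L$. So $L$ is totally real.

Now $(R_\M\otimes W)\widehat e$ is a direct summand of a free $W$-module of finite rank. By Proposition \ref{omega}(ii), its reduction lies in $\k\,\Omega_\M$, so its rank is at most one. Since $[Y]\widehat\n=[Y\widehat e]\widehat\n$, the vectors $[Y]\widehat\n$, $Y\in R_\M\otimes W$, all lie on one line. Taking for $Y$ a lift of $\Omega_\M/c$, we see that this line contains a lift of $\m$. The line consists of $\delta$-eigenvectors.

Conversely, let $\mathbf v\in\Gr(\M)\otimes W[1/p]$ be a $\delta$-eigenvector. From the definition of $\cA$ we get
$$
\sum_{i,a}v_i\widehat n_a[\cA e_{ia}]=\sum_{X\text{ simple}}(N_X\mathbf v)(N_X\widehat\n)^T=\Bigl(\sum_{X\text{ simple}}\delta(X)^2\Bigr)\mathbf v\widehat\n^T.
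$$
The last sum is nonzero because $L$ is totally real. Applying this identity to $\widehat\n$ shows that $\mathbf v$ lies on our line. So the eigenspace is one-dimensional. It is defined over $L$, which proves the claim in case (a).

Assume (b). The character $\FPdim$ occurs in $\Gr(\N)\otimes\mathbb R$, so it identifies the image of $\Gr(\cP)$ with $\cO_L$ for a number field $L\subset\mathbb R$. This field is totally real, as above. Since $\n$ is an eigenvector, the dimension character factors through a homomorphism $\cO_L\to\k$.

Let $\Gamma\subset\Gr(\M)$ be the sublattice annihilated by the kernel of $\FPdim$. It is saturated. By the Frobenius--Perron theorem it is an $\cO_L$-module of rank one, so $\Gamma\otimes\k\cong\cO_L\otimes\k$. This ring is a product of truncated polynomial rings in one variable. Hence the dimension character has a one-dimensional eigenspace in $\Gamma\otimes\k$.

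Every $[Y]$, $Y\in R_\M$, maps $\Gr(\N)$ into $\Gamma$. So $\m\in\Gamma\otimes\k$ by Proposition \ref{omega}(i). Scale the Frobenius--Perron eigenvector in $\Gamma\otimes L$ so that its reduction is defined and nonzero. This reduction lies in the same eigenspace as $\m$, so the two are proportional.
\end{proof}

\subsection{The spectrum}

A \emph{spherical cover} of $\C$ is a spherical fusion category $\cP$ with a tensor functor $\cP\to\C$ such that every simple object of $\C$ is the image of a simple object of $\cP$. Examples are $\C$ itself if it is spherical, and the pivotalization of $\C$ if $p\ne2$. Fix a set $J_0$ containing one lift of each simple object of $\C$.

\begin{theorem}\label{modp}
Suppose that $\C$ has a spherical cover $\cP$ satisfying (a) or (b), and let $L$ and $\delta$ be as in Proposition \ref{lift}. Let $\M$ be any $\C$-module category. Then there is a vector $\m$ with the following properties.

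(i) The pivotal element acts on each $X_{ij}$, $X\in\cP$, with eigenvalues $\pm m_j/m_i$. Denote their multiplicities by $N_{Xi}^{j\pm}$, with $N_{Xi}^{j-}=0$ if $p=2$.

(ii) With $\lambda_{ijkl}=m_jm_l/m_im_k$, one has
$$
\chi(z)=\prod_{i,j,k,l\in I}(z-\lambda_{ijkl})^{n^+_{ijkl}}(z+\lambda_{ijkl})^{n^-_{ijkl}},
$$
$$
n^\pm_{ijkl}=\sum_{X\in J_0}\bigl(N_{Xi}^{j+}N_{Xl}^{k\pm}+N_{Xi}^{j-}N_{Xl}^{k\mp}\bigr).
$$

(iii) The system
$$
\sum_j(N_{Xi}^{j+}-N_{Xi}^{j-})\widehat m_j=\delta(X)\widehat m_i,\qquad X\in\cP,\ i\in I,
$$
has a unique nonzero solution over $L$ up to a scalar, and $m_j/m_i$ is the reduction of $\widehat m_j/\widehat m_i$.

In particular, the antipode of $H$ has finite order. In case (b), all $N_{Xi}^{j-}$ vanish and $\widehat m_i=\FPdim(M_i)$.
\end{theorem}

\begin{proof}
Regard $\M$ as a $\cP$-module category; it is still indecomposable. Let $G$ be the pivotal element of the weak Hopf algebra of $(\cP,\M)$. Let $d\ge1$ be minimal such that $G^d$ is trivial. Extracting $d$-th roots, we can write $G=sg_\m$ with $s$ grouplike of order $d$. By Lemma \ref{ss}, $d$ is prime to $p$.

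Define a $\cP$-module category $\M'$ whose simple objects are labeled by the pairs $(i,\alpha)$ with $i\in I$ and $\alpha^d=1$. For $X_{(i,\alpha),(j,\beta)}$ we take the $\beta/\alpha$-eigenspace of $s$ on $X_{ij}$. This is compatible with tensor products because $s$ is grouplike. The pivotal element acts on this eigenspace by $\beta m_j/\alpha m_i$. So $\M'$ has the module trace $(\alpha m_i)$.

The group of $d$-th roots of unity acts on $\M'$ by multiplying $\alpha$. It permutes the indecomposable components transitively. Let $b$ be the order of the stabilizer of a component. On that component $\alpha^b$ depends only on $i$, say $\alpha^b=w_i$. Then $s^b=w_j/w_i$ on every $X_{ij}$, so $G^b$ is trivial. Hence $b=d$, and $\M'$ is indecomposable.

Apply Proposition \ref{lift} to $\M'$. A generator of the group just considered acts on $\Gr(\M')$ by a permutation commuting with $\Gr(\cP)$. So it acts on the $\delta$-eigenline by a root of unity in $L$, that is, by $\pm1$. In case (b) it acts by $1$, since the eigenvector is positive. On the reduction $(\alpha m_i)$ of this line it acts by a primitive $d$-th root of unity. Hence $d\le2$, and $d=1$ in case (b). This proves (i). The eigenvector has the form $(\alpha\widehat m_i)$, which gives (iii).

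Finally, $H=\bigoplus_{X\in J_0}\End_\k(\bigoplus_{i,j}X_{ij})$, and $S^2$ acts on each summand as conjugation by $G$. This gives (ii). By (iii) the eigenvalues lie in a finite field, so $S$ has finite order.
\end{proof}

\begin{example}
1. If $\dim(\cP)\ne0$, then (a) holds with $\N=\cP$.

2. Let $p\ne2$, and let $U$ be a semisimple Hopf algebra with $S^4=\id$, not necessarily cosemisimple. Let $\Z/2$ act on $U$ by $S^2$. Then $\Rep(U\rtimes\Z/2)$ is a spherical cover of $\Rep U$. It satisfies (a) with $\N=\Rep\Z/2$ and $\n=(1,-1)$.

3. Let $p\ge5$, and let $\mathrm{Ver}_p^+$ be the even part of the Verlinde category. It has global dimension zero, and its Grothendieck ring is $\Z[2\cos(2\pi/p)]$. Suppose that $\C$ is spherical and has a pivotal tensor functor to $\mathrm{Ver}_p^+$. This holds for the Verlinde categories of adjoint simple groups, by restriction to a principal $PGL_2$ (see \cite{O}). Then $\C\boxtimes\mathrm{Ver}_p^+$ satisfies (b) with $\N=\mathrm{Ver}_p^+$. Applying the theorem to $\M\boxtimes\mathrm{Ver}_p^+$, we see that every $\C$-module category $\M$ has a module trace, given by the reduction of its Frobenius--Perron dimensions. So Nikshych's pseudounitary formula holds modulo $p$, whether or not $\M$ lifts to characteristic zero.
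\end{example}

\section{Eigenvalues of $S^2$ for Clifford module categories}

\subsection{Every vector $\m$ occurs}

\begin{theorem}\label{universal}
Let $n\ge1$, and assume that $2n\ne0$ in $\k$. There are a finite tensor category $\C$ and a $\Z_+$-module $\Gamma$ of rank $n$ over $\Gr(\C)$ with the following property. For every $\m\in(\k^\times)^n$ there is an indecomposable semisimple $\C$-module category $\M$ with $\Gr(\M)=\Gamma$ for which $(2n,\m)$ is admissible.
\end{theorem}

By Remark \ref{unique}, $\m$ is an invariant of $(\C,\M)$ up to a scalar and roots of unity. So the parameters in Theorem \ref{main} cannot be restricted in general. The module categories used below come from liftings of quantum linear spaces; compare \cite{M}.

\begin{proof}
Let $\omega$ be a primitive $n$-th root of unity, and let $r$ be odd. For $\lambda\in\k^r$, let $B_\lambda$ be the algebra generated by pairwise anticommuting elements $K,x_1,\dots,x_r$ with
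$$
K^{2n}=1,\qquad x_a^2=1-\lambda_aK^2.
$$
The formulas
$$
K\mapsto K\otimes K,\qquad x_a\mapsto\xi_a:=x_a\otimes1+K\otimes x_a
$$
make $U:=B_{(1,\dots,1)}$ a Hopf algebra, and $B_\lambda$ a left $U$-comodule algebra. Put $\C=\Rep U$ and $\M=B_\lambda\text{-mod}$. The element $K^{-1}$ defines a pivotal structure on $\C$.

Let $P(z)=\prod_a(1-\lambda_az)$, and assume that $P(\omega^j)\ne0$ for all $j$. The block of $B_\lambda$ on which $K^2=\omega^j$ is a nondegenerate Clifford algebra with an even number of generators. So it is a matrix algebra, with simple module $M_j$ of dimension $2^{(r+1)/2}$. Let $X$ be a $U$-module on which $K^2=\omega^c$, and put $i=j+c$. Then $X\otimes M_j$ is a sum of $\dim_\k X$ copies of $M_i$. Hence $\M$ is semisimple and indecomposable, and $\Gamma=\Gr(\M)$ does not depend on $\lambda$.

Let $G$ be the pivotal element of the weak Hopf algebra of $(\C,\M)$. By \eqref{traces}, for $f\in\End_{B_\lambda}(X\otimes M_j)$ we have
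$$
\dim_\k(M_j)\,\Tr(G^{-1}f|_{X_{ij}})=\Tr((K\otimes1)f|_{X\otimes M_j}).
$$
The conjugations by $K\otimes K,\xi_1,\dots,\xi_r$ are commuting involutions of $\End_\k(X\otimes M_j)$. Let $E$ be the average of $K\otimes1$ over the group they generate. Then $E$ is $B_\lambda$-linear, and we may replace $K\otimes1$ by $E$ in the last trace. It follows that $E=G^{-1}\otimes\id$ on $X\otimes M_j=X_{ij}\otimes M_i$.

To compute $E$, put $v_a=K^{a+1}\otimes x_1\cdots x_a$. The relations give
$$
v_a\xi_{a+1}+(-1)^a\xi_{a+1}v_a=2v_{a+1}.
$$
The element $v_0=K\otimes1$ commutes with $K\otimes K$. By induction, its average over $\xi_1,\dots,\xi_a$ is $v_a(\xi_1\cdots\xi_a)^{-1}$. So $E=v_r(\xi_1\cdots\xi_r)^{-1}$. Since $E$ commutes with the $\xi_a$, we get
\begin{equation}\label{Esq}
E^2=v_r^2(\xi_1\cdots\xi_r)^{-2}=\omega^{c(r+1)}\frac{P(\omega^j)}{P(\omega^i)}.
\end{equation}
Thus $G^{2n}=g_\m^{2n}$ whenever $P(\omega^j)=m_j^{-2}$ for all $j$. In this case $(2n,\m)$ is admissible.

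Now fix an odd $r\ge n$. By interpolation, for any $\m$ there is a polynomial $P$ of degree at most $r$ with $P(0)=1$ and $P(\omega^j)=m_j^{-2}$. Factoring it gives the required $\lambda$.
\end{proof}

\subsection{An example of dimension $32$}

Take $n=2$ and $r=1$ in the construction above, and put $t=(1-\lambda)/(1+\lambda)$. The parameter $t$ takes all values except $0$ and $-1$.

The Hopf algebra $U$ has two blocks. The first is Sweedler's algebra. It has two characters $\k_\pm$, and all its Cartan numbers equal $1$. The second is a matrix algebra with a simple module $V$ of dimension $2$. The corresponding $H$-modules have dimensions $2$, $2$ and $4$. Hence $\dim H=32$.

The element $G$ acts on the first two of these modules by $\pm1$. On each of the two-dimensional spaces $V_{01}$ and $V_{10}$ it is traceless, because $K$ is traceless on $V$. So by \eqref{Esq} its eigenvalues on the third module are $\pm t^{1/2}$ and $\pm t^{-1/2}$. In particular, no pivotal structure is matched to $\M$. Summing over the composition factors of $H$ as in Theorem \ref{main}, we get
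$$
\chi(z)=(z^2-1)^{12}(z^2-t^2)^2(z^2-t^{-2})^2.
$$
The operator $S^2$ is diagonalizable, since $G^4$ is trivial. So over $\mathbb C$, letting $t$ run over roots of unity gives antipodes of arbitrarily large finite order in dimension $32$.

\end{document}
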